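\documentclass[journal,onecolumn]{IEEEtran}

\usepackage{amsmath,amsthm,amssymb,bbm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\rvec}[1]{\boldsymbol{#1}}
\newcommand{\prob}[1]{\mathbb{P}\left[#1\right]}
\newcommand{\E}[1]{\mathbb{E}\left[#1\right]}
\newcommand{\var}[1]{\mathrm{Var}\left[#1\right]}
\newcommand{\RU}{\mathbb{R}_U(d)}
\newcommand{\VU}{\mathbb{V}_U(d)}
\newcommand{\dmax}{d_{\max}}

\begin{document}
\title{The Dispersion of the Gauss-Markov Source\\ via Log-Concavity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $U_i=aU_{i-1}+Z_i$, where $U_0=0$, $|a|<1$ and the $Z_i$ are i.i.d.\ $\mathcal N(0,\sigma^2)$. Tian and Kostina proved that the least rate at which $n$ samples of this source can be reproduced within mean squared error $d$, with probability $1-\epsilon$, is $\mathbb R(d)+\sqrt{V(d)/n}\,Q^{-1}(\epsilon)+o(1/\sqrt n)$, where both $\mathbb R(d)$ and $V(d)$ are reverse waterfilling integrals. We give a short proof of their theorem, with the sharper remainder $O(\log n/n)$ due to Ta\c{s}\c{c}\i{} and Kostina. The hard step in both earlier proofs is a lower bound on the probability that a random codeword falls in a distortion ball. We use the fact that this probability is a \emph{log-concave} function of the distortion threshold. One tangent line then reverses Chernoff's bound, for \emph{every} source sequence. The proof needs no proxy source, no parameter estimation and no estimate of the probability of a thin shell. The finite-dimensional rate-distortion problem does not appear in it.
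\end{abstract}

\section{Introduction}

A lossy compressor replaces a block $\rvec U=(U_1,\ldots,U_n)^\top$ of source samples by one of $M$ codewords, at rate $\frac1n\log M$. Shannon~\cite{shannon} identified the least rate compatible with distortion $d$, in the limit of large $n$, as the rate-distortion function $\mathbb R(d)$. For Gaussian sources under squared error this function is computed by reverse waterfilling. The formula is due to Kolmogorov~\cite{kolmogorov} for stationary processes, and to Gray~\cite{gray} and Berger~\cite{berger} for autoregressive ones.

Second-order analysis asks how much extra rate a finite block costs. Let $R(n,d,\epsilon)$ be the least rate at which the distortion exceeds $d$ with probability at most $\epsilon$. For memoryless sources, Ingber and Kochman~\cite{ingber} and Kostina and Verd\'u~\cite{kv} found that
\begin{align}
R(n,d,\epsilon)=\mathbb R(d)+\sqrt{\frac{V(d)}{n}}\,Q^{-1}(\epsilon)+O\left(\frac{\log n}{n}\right), \label{eq:intro}
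\end{align}
where the coefficient $V(d)$ is called the dispersion. Tian and Kostina~\cite[Th.~1]{tk} obtained the first such expansion for a source with memory, the Gauss-Markov source with gain $|a|<1$. Their remainder is $o(1/\sqrt n)$. They later treated $|a|>1$~\cite{tk2}. Ta\c{s}\c{c}\i{} and Kostina~\cite{tasci} recently proved a theorem for sources with independent, nonidentical components, and deduced~\eqref{eq:intro} for Gaussian autoregressive sources.

This paper gives a simpler proof of~\cite[Th.~1]{tk}, for the same range of parameters and with the remainder in~\eqref{eq:intro}. The statement is not new. The contribution is the way the probability of a distortion ball is bounded from below. A distortion ball is convex and a Gaussian codeword has a log-concave law. Hence the distribution function of the distortion is log-concave, and it lies below an exponential that touches it at the threshold. Integrating this inequality bounds the ball probability from below by a Laplace transform, which is known in closed form. The rest is a Taylor expansion in one variable. Beyond calculus and linear algebra, we use only two classical results: Pr\'ekopa's theorem on marginals of log-concave functions, and the Berry-Esseen theorem.

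Section~\ref{sec:model} sets up the problem and reviews the earlier proofs. Section~\ref{sec:main} states the theorem and the tools. Sections~\ref{sec:converse} and~\ref{sec:ach} prove the converse and the achievability bound, and Section~\ref{sec:conclusion} concludes. The appendices state the two classical results and prove the four lemmas.

\emph{Notations:} Bold letters are vectors in $\mathbb R^n$, sans serif capitals are matrices, and $\|\cdot\|$ is the Euclidean or operator norm. Sums and products over $i$ run from $1$ to $n$. The standard normal tail function is $Q$, and $\mathcal N(0,0)$ is the point mass at $0$. Logarithms are natural. Constants, including those in $O(\cdot)$ and $\Theta(\cdot)$, may depend on $a,\sigma^2,d,\epsilon$ but not on $n$.

\section{Problem Formulation}
\label{sec:model}

\subsection{Operational definitions}

Fix $a\in[0,1)$ and $\sigma^2>0$. The Gauss-Markov source is
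\begin{align}
U_0=0,\qquad U_i=aU_{i-1}+Z_i\quad(i\geq1), \label{eq:source}
\end{align}
with $Z_i$ i.i.d.\ $\mathcal N(0,\sigma^2)$. Negative gains reduce to this case through the isometry $U_i\mapsto(-1)^iU_i$. The distortion between $\rvec x$ and $\rvec y$ is $\frac1n\|\rvec x-\rvec y\|^2$, and the distortion $d$-ball around $\rvec x$ is
\begin{align}
\mathcal B(\rvec x,d)\triangleq\left\{\rvec y\in\mathbb R^n:\|\rvec x-\rvec y\|^2\leq nd\right\}.
\end{align}
An $(n,M,d,\epsilon)$ code maps $\rvec U$ to one of $M$ codewords so that the distortion exceeds $d$ with probability at most $\epsilon$. The best encoder picks a nearest codeword. So such a code exists if and only if some union of $M$ distortion $d$-balls contains $\rvec U$ with probability at least $1-\epsilon$.\footnote{Spheres have probability zero, so it does not matter whether distortion exactly $d$ counts as an excess.} We set
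\begin{align}
R(n,d,\epsilon)\triangleq\frac1n\log\min\left\{M:\text{an }(n,M,d,\epsilon)\text{ code exists}\right\}.
\end{align}

\subsection{Informational definitions}

The power spectrum of the source is
\begin{align}
S(w)\triangleq\frac{\sigma^2}{g(w)},\qquad g(w)\triangleq1+a^2-2a\cos w .
\end{align}
It ranges from $\theta_{\min}\triangleq\sigma^2/(1+a)^2$ to $\theta_{\max}\triangleq\sigma^2/(1-a)^2$, and its average is $\dmax\triangleq\sigma^2/(1-a^2)$. Each $d\in(0,\dmax)$ determines a unique water level $\theta\in(0,\theta_{\max})$ through
\begin{align}
d=\frac1{2\pi}\int_{-\pi}^{\pi}\min[\theta,S(w)]\,dw. \label{eq:d}
\end{align}
Define the positive numbers
\begin{align}
\RU&\triangleq\frac1{2\pi}\int_{-\pi}^{\pi}\max\left[0,\frac12\log\frac{S(w)}\theta\right]dw, \label{eq:R}\\
\VU&\triangleq\frac1{4\pi}\int_{-\pi}^{\pi}\min\left[1,\left(\frac{S(w)}\theta\right)^2\right]dw. \label{eq:V}
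\end{align}
The first is the rate-distortion function of the source~\cite{gray,berger}.

For a random vector $\rvec Y$ and $\lambda>0$, the generalized tilted information~\cite[Eq.~(28)]{kv} in $\rvec x$ is
\begin{align}
\Lambda_{\rvec Y}(\rvec x,\lambda,d)\triangleq-\log\E{e^{-\lambda\left(\|\rvec x-\rvec Y\|^2-nd\right)}}.
\end{align}
In this notation, Chernoff's bound reads
\begin{align}
\log\frac1{P_{\rvec Y}(\mathcal B(\rvec x,d))}\geq\sup_{\lambda>0}\Lambda_{\rvec Y}(\rvec x,\lambda,d). \label{eq:chernoff}
\end{align}

\subsection{Related work}

Random coding requires an inequality opposite to~\eqref{eq:chernoff}. For memoryless sources such inequalities were developed by Yang and Zhang~\cite{yz}, Dembo and Kontoyiannis~\cite{dk}, and Kostina and Verd\'u~\cite{kv}. The method of~\cite{kv} attaches a proxy source to each sequence $\rvec x$ and solves a relative entropy minimization for that proxy. The solution is a tilted codeword distribution. One must then show that it gives enough mass to a thin shell at the boundary of $\mathcal B(\rvec x,d)$, and that its tilting parameter is close to the nominal one. This requires a typical set on which several tilted moments are under control.

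Tian and Kostina~\cite{tk} build the proxy from the maximum likelihood estimate of $a$, whose error they bound by the Hanson-Wright inequality. Ta\c{s}\c{c}\i{} and Kostina~\cite{tasci}, whose work is the closest to ours, remove the estimator by taking a point mass as the proxy. They keep the minimization problem and the typicality analysis. Their general theorem has four regularity assumptions, among them a sixth-moment bound and a curvature bound. To reach the Gauss-Markov source, one verifies these and then shows that the $n$-th order rate-distortion function and dispersion converge fast enough.

Here Lemma~\ref{lem:reverse} replaces the proxy, the minimization and the shell estimate. All that remains of the typical set is a tail bound for one weighted chi-square sum. That log-concavity allows Chernoff's bound to be reversed is known in convex geometry; see Brazitikos and Chasapis~\cite{bc}, who compare the Cram\'er transform of a log-concave law with its tails. We have not seen this principle used in source coding.

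The other ingredients are borrowed, and we reprove them in the form we need. The converse argument and the random coding bound are from~\cite[Th.~7, Cor.~11]{kv}. The second-order expansion in the tilting parameter follows~\cite[Lem.~5]{kv}. The comparison with a tridiagonal Toeplitz matrix is from~\cite{tk}. We bound only the sum of the eigenvalue errors, which is an elementary case of the approach through Lidskii's theorem in~\cite{tasci}.

\section{Main Results}
\label{sec:main}

\subsection{Preliminary: decorrelation}

Let $\mathsf A$ be the $n\times n$ matrix with $1$ on the diagonal, $-a$ just below it, and $0$ elsewhere. Then~\eqref{eq:source} says $\mathsf A\rvec U=\rvec Z$, so $\rvec U$ has covariance $\sigma^2(\mathsf A^\top\mathsf A)^{-1}$. Let $\mu_1\leq\cdots\leq\mu_n$ be the eigenvalues of $\mathsf A^\top\mathsf A$, and put $\sigma_i^2\triangleq\sigma^2/\mu_i$. An orthogonal map takes $\rvec U$ to a vector $\rvec X$ with
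\begin{align}
X_i=\sigma_iG_i,\qquad G_1,\ldots,G_n\ \text{i.i.d. }\mathcal N(0,1).
\end{align}
The map takes $d$-balls to $d$-balls, so we may compress $\rvec X$ in place of $\rvec U$.

\subsection{Gaussian approximation for the Gauss-Markov source}

\begin{theorem}
\label{thm:main}
For every $a\in[0,1)$, $d\in(0,\dmax)$ and $\epsilon\in(0,1)$,
\begin{align}
R(n,d,\epsilon)=\RU+\sqrt{\frac{\VU}{n}}\,Q^{-1}(\epsilon)+O\left(\frac{\log n}{n}\right). \label{eq:main}
\end{align}
In particular, the operational dispersion
\begin{align}
V_U(d)\triangleq\lim_{\epsilon\to0}\lim_{n\to\infty}n\left(\frac{R(n,d,\epsilon)-\RU}{Q^{-1}(\epsilon)}\right)^2
\end{align}
equals the integral in~\eqref{eq:V}.
\end{theorem}

Theorems~\ref{thm:converse} and~\ref{thm:ach} below together give~\eqref{eq:main}, and the second claim follows by substitution. From now on $a$, $d$ and $\epsilon$ are fixed as in Theorem~\ref{thm:main}, and $\theta$ is given by~\eqref{eq:d}.

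\subsection{Technical tools}

\subsubsection{Sums over the eigenvalues}

The memory of the source enters the proof only through the following fact.

\begin{lemma}
\label{lem:eig}
All $\sigma_i^2$ lie in $[\theta_{\min},\theta_{\max}]$. For each fixed Lipschitz function $F$ on that interval,
\begin{align}
\sum_iF(\sigma_i^2)=\frac n{2\pi}\int_{-\pi}^{\pi}F(S(w))\,dw+O(1).
\end{align}
\end{lemma}
\begin{proof}
Appendix~\ref{app:eig}.
\end{proof}

Put
\begin{align}
s_i\triangleq\max(\theta,\sigma_i^2),\qquad b_i\triangleq1-\frac\theta{s_i}\in[0,1),\qquad c_i\triangleq\frac{\sigma_i^2}{s_i}=\min\left(1,\frac{\sigma_i^2}\theta\right).
\end{align}
Lemma~\ref{lem:eig} and \eqref{eq:d}--\eqref{eq:V} give
\begin{align}
\sum_ic_i=\frac{nd}\theta+O(1),\qquad\frac12\sum_i\log\frac{s_i}\theta=n\RU+O(1),\qquad\frac12\sum_ic_i^2=n\VU+O(1). \label{eq:sums}
\end{align}
Since $\theta<\theta_{\max}$, we have $S(w)>\theta$ on an interval, so the lemma also gives
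\begin{align}
\beta_n\triangleq\frac18\sum_ib_i^2=\Theta(n). \label{eq:beta}
\end{align}

\subsubsection{Tilted information at the limiting water level}

Let $\rvec Y$ have independent coordinates $Y_i\sim\mathcal N(0,s_i-\theta)$. For a scalar $Y\sim\mathcal N(0,v)$ with $v\geq0$, completing the square gives
\begin{align}
-\log\E{e^{-\lambda(x-Y)^2}}=\frac12\log(1+2\lambda v)+\frac{\lambda x^2}{1+2\lambda v}.
\end{align}
Write $\lambda=\frac{1+h}{2\theta}$ with $h>-1$. Then $1+2\lambda(s_i-\theta)=\frac{s_i}\theta(1+hb_i)$, and therefore
\begin{align}
\Lambda_{\rvec Y}\left(\rvec x,\frac{1+h}{2\theta},d\right)=\frac12\sum_i\left[\log\frac{s_i}\theta+\log(1+hb_i)+\frac{1+h}{1+hb_i}\cdot\frac{x_i^2}{s_i}\right]-\frac{(1+h)nd}{2\theta}. \label{eq:Lambda}
\end{align}
Both halves of the proof compare $\log M$ with the value at $h=0$,
\begin{align}
J(\rvec x)\triangleq\frac12\sum_i\left[\log\frac{s_i}\theta+\frac{x_i^2}{s_i}\right]-\frac{nd}{2\theta}. \label{eq:J}
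\end{align}
The distribution of $J(\rvec X)$ is continuous, so for each $p\in(0,1)$ we can pick $\ell_n(p)$ with $\prob{J(\rvec X)>\ell_n(p)}=p$.

\begin{lemma}
\label{lem:quantile}
If $\epsilon_n=\epsilon+O(1/\sqrt n)$, then
\begin{align}
\ell_n(\epsilon_n)=n\RU+\sqrt{n\VU}\,Q^{-1}(\epsilon)+O(1).
\end{align}
\end{lemma}
\begin{proof}
Appendix~\ref{app:quantile}.
\end{proof}

\begin{remark}
Up to a bounded additive term, $J$ appears in~\cite[Sec.~IV-B]{tk} as an approximation to the $\mathsf d$-tilted information, whose water level depends on $n$. A separate theorem there controls the error. We prove the coding bounds for $J$ itself, so no such comparison is needed.
\end{remark}

\subsubsection{A reverse Chernoff bound}

The next lemma is the main tool. It is the counterpart of~\eqref{eq:chernoff}, and it places no condition on $\rvec x$.

\begin{lemma}[Reverse Chernoff bound]
\label{lem:reverse}
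Let $\rvec Y$ be any vector of independent zero-mean Gaussian coordinates, at least one of which has positive variance. For all $\rvec x\in\mathbb R^n$ and $d>0$,
\begin{align}
\log\frac1{P_{\rvec Y}(\mathcal B(\rvec x,d))}\leq\sup_{\lambda>0}\left\{\Lambda_{\rvec Y}(\rvec x,\lambda,d)+\log(e\lambda nd)\right\}. \label{eq:reverse}
\end{align}
\end{lemma}
\begin{proof}
Appendix~\ref{app:reverse}.
\end{proof}

\section{Converse}
\label{sec:converse}

\begin{theorem}[Converse]
\label{thm:converse}
In the setting of Theorem~\ref{thm:main},
\begin{align}
R(n,d,\epsilon)\geq\RU+\sqrt{\frac{\VU}{n}}\,Q^{-1}(\epsilon)-\frac{\log n}{2n}+O\left(\frac1n\right).
\end{align}
\end{theorem}

\begin{proof}
For any $\rvec y\in\mathbb R^n$ and $\ell\in\mathbb R$, Markov's inequality and~\eqref{eq:J} give
\begin{align}
\prob{\rvec X\in\mathcal B(\rvec y,d),\ J(\rvec X)>\ell}
&\leq\E{\exp\left(J(\rvec X)-\ell+\frac{nd-\|\rvec X-\rvec y\|^2}{2\theta}\right)}\\
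&=e^{-\ell}\prod_i\sqrt{\frac{s_i}\theta}\;\E{\exp\left(\frac{X_i^2}{2s_i}-\frac{(X_i-y_i)^2}{2\theta}\right)}.
\end{align}
If $\sigma_i^2\geq\theta$, then $s_i=\sigma_i^2$, and the $i$-th factor is the integral of the $\mathcal N(y_i,\theta)$ density, which is $1$. If $\sigma_i^2<\theta$, then $s_i=\theta$, and the factor is
\begin{align}
\E{\exp\left(\frac{2X_iy_i-y_i^2}{2\theta}\right)}=\exp\left(\frac{(\sigma_i^2-\theta)y_i^2}{2\theta^2}\right)\leq1.
\end{align}
The product is thus at most $1$. A union bound over the codewords of an $(n,M,d,\epsilon)$ code now yields
\begin{align}
\prob{J(\rvec X)>\ell}\leq\epsilon+Me^{-\ell}.
\end{align}
For large $n$, take $\ell=\ell_n(\epsilon+1/\sqrt n)$. Then $\log M\geq\ell-\frac12\log n$, and Lemma~\ref{lem:quantile} finishes the proof.
\end{proof}

\section{Achievability}
\label{sec:ach}

\begin{theorem}[Achievability]
\label{thm:ach}
In the setting of Theorem~\ref{thm:main},
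\begin{align}
R(n,d,\epsilon)\leq\RU+\sqrt{\frac{\VU}{n}}\,Q^{-1}(\epsilon)+O\left(\frac{\log n}{n}\right).
\end{align}
\end{theorem}

\subsection{Outline of the achievability proof}

We draw the codewords from the law of the vector $\rvec Y$ in~\eqref{eq:Lambda}. Lemma~\ref{lem:reverse} reduces the ball probability to a maximization over $h$. The function~\eqref{eq:Lambda} is concave in $h$ and equals $J(\rvec x)$ at $h=0$. Near that point its curvature is at least of order $n$, whatever $\rvec x$ is. Its slope there is $O(\sqrt{n\log n})$ for most source outputs. So the maximum exceeds $J(\rvec x)$ by only $O(\log n)$. The result is the following lossy asymptotic equipartition property (AEP), which takes the place of~\cite[Lem.~3]{tk}.

\begin{lemma}[Lossy AEP]
\label{lem:aep}
There is a constant $K>0$ such that for all large $n$,
\begin{align}
\prob{\log\frac1{P_{\rvec Y}(\mathcal B(\rvec X,d))}>J(\rvec X)+K\log n}\leq\frac K{\sqrt n}. \label{eq:aep}
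\end{align}
\end{lemma}
\begin{proof}
Appendix~\ref{app:aep}.
\end{proof}

\subsection{Achievability proof}

\begin{proof}[Proof of Theorem~\ref{thm:ach}]
For large $n$, put
\begin{align}
\epsilon_n\triangleq\epsilon-\frac{K+1}{\sqrt n},\qquad\ell\triangleq\ell_n(\epsilon_n),\qquad M\triangleq\left\lceil n^{K+1}e^\ell\right\rceil.
\end{align}
Draw $M$ codewords from $P_{\rvec Y}$, independently of each other and of $\rvec X$. If $J(\rvec X)\leq\ell$ and the event in~\eqref{eq:aep} does not occur, then $MP_{\rvec Y}(\mathcal B(\rvec X,d))\geq n$. Using $(1-p)^M\leq e^{-Mp}$, we bound the probability that no codeword lies in $\mathcal B(\rvec X,d)$:
\begin{align}
\E{\big(1-P_{\rvec Y}(\mathcal B(\rvec X,d))\big)^M}\leq\epsilon_n+\frac K{\sqrt n}+e^{-n}\leq\epsilon.
\end{align}
Some realization of the codebook is therefore an $(n,M,d,\epsilon)$ code. Lemma~\ref{lem:quantile} evaluates $\ell$ and shows that $\ell\to\infty$. Hence $\log M=\ell+O(\log n)$, and the theorem follows.
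\end{proof}

\section{Conclusion}
\label{sec:conclusion}

We have reproved the dispersion theorem of Tian and Kostina with remainder $O(\log n/n)$. Two choices account for the short proof.
\begin{itemize}
\item The ball probability is bounded through convexity. No limit theorem is applied to the codeword, so no tilted moments have to be controlled.
\item The limiting water level is used at every blocklength. The $n$-th order optimization problem is never solved or compared with its limit.
\end{itemize}
The argument leaves two matters untouched.
\begin{itemize}
\item It does not identify the coefficient of $\frac{\log n}{n}$ in~\eqref{eq:main}. For discrete memoryless sources, Tan~\cite{tan} showed that the coefficient is $\frac12$.
\item It relies on a convex distortion measure and a log-concave codeword distribution. It therefore does not recover the results of~\cite{kv,tasci} for abstract alphabets.
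\end{itemize}

\appendices

\section{Classical Theorems}

A function $f\geq0$ is log-concave if $\log f$, with values in $[-\infty,\infty)$, is concave.

\begin{theorem}[Pr\'ekopa {\cite[Th.~6]{prekopa}}; see also {\cite[Sec.~3.5.2]{boyd}}]
\label{thm:prekopa}
Let $f(t,\rvec z)$ be log-concave on $\mathbb R\times\mathbb R^n$ and integrable in $\rvec z$ for each $t$. Then $t\mapsto\int f(t,\rvec z)\,d\rvec z$ is log-concave.
\end{theorem}

\begin{theorem}[Berry-Esseen {\cite[Sec.~XVI.5]{feller}}]
\label{thm:be}
Let $W_1,\ldots,W_n$ be independent, with zero means, finite third absolute moments and $v\triangleq\sum_i\var{W_i}>0$. For all real $t$,
\begin{align}
\left|\prob{\sum_iW_i>t\sqrt v}-Q(t)\right|\leq\frac{6}{v^{3/2}}\sum_i\E{|W_i|^3}. \label{eq:be}
\end{align}
\end{theorem}

We apply Theorem~\ref{thm:be} only to $W_i=\frac12\rho_i(G_i^2-1)$, with deterministic weights $\rho_i$ between a positive constant and $1$. In that case $v=\frac12\sum_i\rho_i^2\leq\frac n2$, and the right side of~\eqref{eq:be} is $O(1/\sqrt n)$.

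\section{Proofs in Section~\ref{sec:main}}

\subsection{Proof of Lemma~\ref{lem:eig}}
\label{app:eig}

Since $\|\mathsf A-\mathsf I\|\leq a$, every $\mu_i$ lies in $[(1-a)^2,(1+a)^2]$, which is the range of $g$. This proves the first claim.

Add $a^2$ to the last diagonal entry of $\mathsf A^\top\mathsf A$. The result is the tridiagonal matrix with $1+a^2$ on the diagonal and $-a$ next to it. With $w_i\triangleq\frac{i\pi}{n+1}$, its eigenvectors are $(\sin kw_i)_{k=1}^n$ and its eigenvalues are $g(w_1)\leq\cdots\leq g(w_n)$. The perturbation is positive semidefinite, so $g(w_i)\geq\mu_i$ by the min-max principle. Comparing traces then gives
\begin{align}
\sum_i|g(w_i)-\mu_i|=a^2.
\end{align}
The map $t\mapsto F(\sigma^2/t)$ is Lipschitz on the range of $g$, so $\sum_iF(\sigma_i^2)=\sum_iF(S(w_i))+O(1)$. Finally, $F\circ S$ is Lipschitz and even, and $w_i\in[\frac{(i-1)\pi}n,\frac{i\pi}n]$. Hence the Riemann sum $\frac\pi n\sum_iF(S(w_i))$ is within $O(1/n)$ of $\frac12\int_{-\pi}^\pi F(S(w))\,dw$. \qed

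\subsection{Proof of Lemma~\ref{lem:quantile}}
\label{app:quantile}

Since $X_i^2/s_i=c_iG_i^2$, we have $J(\rvec X)-\E{J(\rvec X)}=\frac12\sum_ic_i(G_i^2-1)$. By~\eqref{eq:sums},
\begin{align}
\E{J(\rvec X)}=n\RU+O(1),\qquad\var{J(\rvec X)}=n\VU+O(1). \label{eq:moments}
\end{align}
Write $\ell_n(\epsilon_n)=\E{J(\rvec X)}+t_n\sqrt{\var{J(\rvec X)}}$. The weights satisfy $\min(1,\theta_{\min}/\theta)\leq c_i\leq1$, so Theorem~\ref{thm:be} gives $Q(t_n)=\epsilon+O(1/\sqrt n)$. As $Q^{-1}$ is Lipschitz near $\epsilon$, we get $t_n=Q^{-1}(\epsilon)+O(1/\sqrt n)$. Together with~\eqref{eq:moments}, this proves the lemma. \qed

\subsection{Proof of Lemma~\ref{lem:reverse}}
\label{app:reverse}

Put $D\triangleq nd$, $T\triangleq\|\rvec x-\rvec Y\|^2$ and $H(t)\triangleq\prob{T\leq t}$, so that $H(D)=P_{\rvec Y}(\mathcal B(\rvec x,d))$. If $H(D)=0$, then $\Lambda_{\rvec Y}(\rvec x,\lambda,d)\geq0$ for all $\lambda>0$, and both sides of~\eqref{eq:reverse} are infinite. Assume that $H(D)>0$.

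Let $\nu_i$ be the standard deviation of $Y_i$. Then
\begin{align}
H(t)=(2\pi)^{-n/2}\int_{\mathbb R^n}\mathbbm 1\Big\{\sum_i(x_i-\nu_iz_i)^2\leq t\Big\}\,e^{-\|\rvec z\|^2/2}\,d\rvec z.
\end{align}
The indicator is that of a convex set of pairs $(t,\rvec z)$, so $H$ is log-concave by Theorem~\ref{thm:prekopa}. It is also continuous, because one of the independent summands of $T$ has a density. Thus $\log H$ is concave, nondecreasing and finite near $D$. It has a supporting line at $D$ with some slope $\kappa\geq0$:
\begin{align}
H(t)\leq H(D)\,e^{\kappa(t-D)}\qquad\text{for all }t.
\end{align}
Take $\lambda=\kappa+1/D$. By Fubini's theorem,
\begin{align}
e^{-\Lambda_{\rvec Y}(\rvec x,\lambda,d)}=\E{e^{-\lambda(T-D)}}=\lambda\int_0^\infty H(t)\,e^{-\lambda(t-D)}\,dt\leq\lambda H(D)\int_0^\infty e^{1-t/D}\,dt=e\lambda D\,H(D).
\end{align}
Taking logarithms gives~\eqref{eq:reverse}. \qed

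\section{Proof of Lemma~\ref{lem:aep}}
\label{app:aep}

Let $n$ be large enough that $\beta_n>0$. Then some $s_i$ exceeds $\theta$, so Lemma~\ref{lem:reverse} applies to $\rvec Y$. For a fixed $\rvec x$ it states that
\begin{align}
\log\frac1{P_{\rvec Y}(\mathcal B(\rvec x,d))}\leq\sup_{h>-1}\varphi(h)+1+\log\frac{nd}{2\theta},\qquad\varphi(h)\triangleq\Lambda_{\rvec Y}\left(\rvec x,\frac{1+h}{2\theta},d\right)+\log(1+h).
\end{align}
We have $\varphi(0)=J(\rvec x)$, and differentiating~\eqref{eq:Lambda} gives
\begin{align}
\Delta(\rvec x)\triangleq\varphi'(0)&=1+\frac12\sum_i\left[b_i+(1-b_i)\frac{x_i^2}{s_i}\right]-\frac{nd}{2\theta},\\
-\varphi''(h)&=\frac1{(1+h)^2}+\sum_i\left[\frac{b_i^2}{2(1+hb_i)^2}+\frac{b_i(1-b_i)}{(1+hb_i)^3}\cdot\frac{x_i^2}{s_i}\right].
\end{align}
Every term in the last line is nonnegative, so $\varphi$ is concave. On $(-1,1]$ we have $0<1+hb_i\leq2$, and hence $\varphi''\leq-\beta_n$.

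Suppose that $|\Delta(\rvec x)|\leq\beta_n$. Then $\varphi'(1)\leq0$, so the supremum may be restricted to $(-1,1]$. On that interval, Taylor's theorem gives $\varphi(h)\leq J(\rvec x)+\Delta(\rvec x)h-\beta_nh^2/2$. Maximizing this quadratic, we obtain
\begin{align}
\log\frac1{P_{\rvec Y}(\mathcal B(\rvec x,d))}\leq J(\rvec x)+\frac{\Delta(\rvec x)^2}{2\beta_n}+1+\log\frac{nd}{2\theta}\qquad\text{whenever }|\Delta(\rvec x)|\leq\beta_n. \label{eq:pointwise}
\end{align}

It remains to bound $\Delta(\rvec X)$. For each $i$, either $b_i=0$ or $c_i=1$, so $b_i+(1-b_i)c_i=c_i$. Using $X_i^2/s_i=c_iG_i^2$ and the first estimate in~\eqref{eq:sums}, we get
\begin{align}
\Delta(\rvec X)=\frac12\sum_i(1-b_i)c_i\,(G_i^2-1)+O(1),
\end{align}
where the $O(1)$ term is deterministic. The weights $(1-b_i)c_i=\min(\theta/\sigma_i^2,\sigma_i^2/\theta)$ lie between a positive constant and $1$, by Lemma~\ref{lem:eig}. For large $n$, Theorem~\ref{thm:be} therefore gives
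\begin{align}
\prob{|\Delta(\rvec X)|>2\sqrt{n\log n}}\leq2Q\left(\sqrt{2\log n}\right)+O\left(\frac1{\sqrt n}\right)=O\left(\frac1{\sqrt n}\right).
\end{align}
Recall from~\eqref{eq:beta} that $\beta_n=\Theta(n)$. Outside this event, and for large $n$, the bound~\eqref{eq:pointwise} thus applies, and its right side is at most $J(\rvec X)+O(\log n)$. This proves~\eqref{eq:aep} for a large enough $K$. \qed

\end{document}
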